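# The Complexity of Cyclic Edge- and Vertex-Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cut is cyclic if at least two of the components that it leaves contain a cycle. Efficient algorithms for minimum cyclic cuts were known only in restricted classes, such as cubic, regular, and planar graphs. We treat arbitrary graphs.

1. A minimum cyclic edge cut of any multigraph can be found in deterministic polynomial time.
2. A minimum cyclic vertex cut of any $n$-vertex graph can be found in deterministic time $n^{O(\log n)}$.
3. A minimum cyclic vertex cut cannot be found in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$.

Thus, under standard assumptions, computing cyclic vertex-connectivity is neither polynomial-time solvable nor NP-hard. Both algorithms guess a few paths on the two sides of an optimal cut and finish with an ordinary minimum cut computation.

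## 1 Introduction

The connectivity of a graph is at most its minimum degree, so it says little about sparse graphs. Cyclic connectivity is the classical remedy. It goes back to Tait's work on map coloring [17], is a basic parameter in the theory of cubic graphs [15], and is a principal example of Harary's conditional connectivity [7].

Let $G=(V,E)$ have $n$ vertices and $m$ edges. A set $F\subseteq E$ is a *cyclic edge cut* if at least two components of $G-F$ contain a cycle. A set $Z\subseteq V$ is a *cyclic vertex cut* if at least two components of $G-Z$ contain a cycle. The minimum sizes of such sets are the *cyclic edge-connectivity* $c\lambda(G)$ and the *cyclic vertex-connectivity* $c\kappa(G)$. A parameter is $\infty$ when there is no such set.

Given one cycle from each side of an optimal cut, a maximum flow computation finds an optimal cut. However, there may be exponentially many cycles to try. We consider two questions:

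1. Can $c\lambda(G)$ be computed in polynomial time for every graph?
2. Can $c\kappa(G)$ be computed in polynomial time for every graph? If not, is the problem NP-hard?

**Previous work.** Lou, Teng, and Wu [12] proposed an algorithm for $c\lambda$ in cubic graphs, and Dvořák, Kára, Král', and Pangrác [4] gave one that runs in time $O(n^2\log^2 n)$. Polynomial-time algorithms followed for regular graphs [13] and planar graphs [11]. For $c\kappa$, polynomial-time algorithms are known for cubic graphs [10] and for $k$-regular graphs with fixed $k$ [9].

In unrestricted graphs, only the existence of a cyclic cut was understood. A cyclic edge cut exists exactly when there are two vertex-disjoint cycles, and Lovász [14] characterized the graphs without them. A cyclic vertex cut exists exactly when there are two disjoint cycles with no edge between them. Even this condition was not known to be testable in polynomial time until the work of Nguyen, Scott, and Seymour [16]. To our knowledge, no polynomial-time algorithm and no hardness result was known for either minimization problem in general graphs.

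Two related problems are known to have quasi-polynomial algorithms. Ghaffari, Karger, and Panigrahi [6] gave one for hedge connectivity using random contractions, and Jaffke, Lima, Masařík, Pilipczuk, and Souza [8] showed that a polynomial-time algorithm would imply $\mathrm{FPT}=\mathrm{W}[1]$. The closest work to our vertex algorithm is that of Fomin, Golovach, Korhonen, Lokshtanov, and Stamoulis [5]. They find a cycle minimizing an integer-valued monotone submodular function in time $n^{O(\log \mathrm{OPT})}$, and they prove a matching lower bound in the oracle model. Their algorithm would compute $c\kappa(G)$ if a cycle on one side of an optimal cut were given.

### 1.1 Our Contributions

We answer the first question affirmatively.

**Theorem 1.1.** *There is a deterministic polynomial-time algorithm that finds a minimum cyclic edge cut of a given multigraph or reports that none exists. It uses $O(nm^4)$ maximum flow computations.*

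This algorithm needs no assumption on the graph, although it is slower than the specialized algorithms for cubic and planar graphs. The next two results answer the second question.

**Theorem 1.2.** *There is a deterministic $n^{O(\log n)}$-time algorithm that finds a minimum cyclic vertex cut of a given graph or reports that none exists.*

In particular, computing $c\kappa$ is not NP-hard unless every problem in NP can be solved in time $n^{O(\log n)}$.

**Theorem 1.3.** *Given an $N$-vertex graph $J$ and an integer $r\ge 2$, one can construct in deterministic time $r^{O(r^4)}N^{O(1)}$ a graph $G$ and an integer $t$ such that $c\kappa(G)<t$ if and only if $J$ has a clique on $r$ vertices. Hence $c\kappa$ cannot be computed in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$.*

The second sentence follows from the first because Clique is $\mathrm{W}[1]$-complete [3]. Table 1 summarizes the results.

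| Parameter | Cubic graphs | Regular graphs | All graphs |
|---|---|---|---|
| $c\lambda$ | $O(n^2\log^2 n)$ [4] | polynomial [13] | **polynomial** (Thm 1.1) |
| $c\kappa$ | polynomial [10] | polynomial for fixed degree [9] | **quasi-polynomial** (Thm 1.2); **not polynomial unless FPT = W[1]** (Thm 1.3) |

*Table 1: Bold entries are proved in this paper.*

### 1.2 Technical Overview

For Theorem 1.1 we follow the plan used in [4] for cubic graphs: either the cut around a shortest cycle is optimal, or we contract a sufficiently large set on each side and compute a minimum cut. To handle arbitrary degrees, we give each vertex the weight $\deg(v)-2$. A set whose weight is at least its cut size must contain a cycle. It therefore suffices to guess, on each side, a set whose weight is at least the minimum weight $g$ of a cycle. A path of length below $g/2$ is determined by its ends, and two such paths with two more vertices provide enough weight.

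This argument fails for vertex cuts, because many vertices can share the same neighbors in the cut. We maintain sets $X$ and $Y$ on the two sides and track the gap between the optimum and the cheapest cut separating $X$ from $Y$. As in [5], we aim to shrink the gap by a constant factor with each guess. That approach needs cheap paths to be determined by their ends. Here they are not, since a cheap cut may enclose a cycle and leave only a forest on the other side.

We overcome this by keeping a polynomial-size list of paths and repeatedly doubling their length. Each doubling creates pairs of paths with the same ends. We show that a single guess on the *opposite* side makes all of these pairs expensive at once. This step is a submodular version of an argument of Le, presented in [16], which considers the longest initial segment of a path that avoids the neighborhood of some 4-cycle. Each round then either shrinks the gap or doubles the length of the listed paths, so $O(\log n)$ rounds suffice.

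For Theorem 1.3 we build a graph with weighted labels on its edges in which the cycles of small label weight encode assignments to variables. The difficulty is that a graph offering many choices has many short cycles, and all of them must be expensive. We nest gadgets, with heavier labels on inner gadgets. To keep the size polynomial, many edges share a gadget, which mixes their routes and later separates them again. This resembles uncomputation in reversible and catalytic computing [1, 2]. Simply reversing the mixing would create cheap cycles at the turning point, so we run two mixing processes that turn at different places.

**Organization.** Sections 2, 3, and 4 prove Theorems 1.1, 1.2, and 1.3, and they can be read independently. The appendix contains a construction used in Section 4.

Throughout, a vertex set $U$ is *cyclic* if $G[U]$ contains a cycle. A path may consist of a single vertex. We repeatedly use the fact that the union of two distinct paths with the same ends contains a cycle.

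## 2 Minimum Cyclic Edge Cuts

In this section $G$ is a multigraph. A loop is a cycle and contributes two to the degree, and two parallel edges form a cycle. Let $\delta(U)$ be the set of edges with exactly one end in $U$. If $F$ is a cyclic edge cut and $U$ is the vertex set of a component of $G-F$ containing a cycle, then $\delta(U)\subseteq F$. So we may state the problem as follows.

> **Minimum Cyclic Edge Cut**
>
> Given: A multigraph $G=(V,E)$.
>
> Goal: A set $U$ minimizing $|\delta(U)|$ such that $U$ and $V\setminus U$ are cyclic.

We first simplify $G$. If two components contain cycles, the optimum is zero, and if none does, there is no solution. Otherwise we keep only the component containing a cycle.

While there are at least two vertices and some vertex $v$ has degree at most two, we contract an edge $e$ at $v$, keeping all loops and parallel edges that arise. The solutions of the contracted graph correspond to the solutions that do not cut $e$. If a solution cuts $e$, then $v$ lies on no cycle of its side, and moving $v$ across does not enlarge the cut. Hence the optimum is unchanged.

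If one vertex remains, there is no solution. We may thus assume that $G$ is connected and has minimum degree at least three.

Let $w(v):=\deg(v)-2\ge1$ and $w(U):=\sum_{v\in U}w(v)$.

**Lemma 2.1.** *Let $U\ne\emptyset$. If $|\delta(U)|\le w(U)$, then $U$ is cyclic. Conversely, if $U$ is cyclic and $G[U]$ is connected, then $|\delta(U)|\le w(U)$.*

*Proof.* Summing degrees gives $w(U)-|\delta(U)|=2\bigl(|E(G[U])|-|U|\bigr)$. A nonempty graph with at least as many edges as vertices has a cycle, and the converse holds for connected graphs. ∎

Give each edge $uv$ the length $(w(u)+w(v))/2$. The length of a cycle equals the weight of its vertex set, and the length of a path is at most the weight of its vertex set. Let $C_0$ be a shortest cycle and let $g$ be its length. For all vertices $u$ and $v$, fix a shortest $u$–$v$ path and let $P(u,v)$ be its vertex set. Define

$$\mathcal X(v):=\{\,P(v,a)\cup P(b,c)\cup\{d\}\ :\ ab\in E,\ cd\in E\,\}.$$

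Each edge is taken in both directions, so $|\mathcal X(v)|\le 4m^2$.

**Lemma 2.2.** *Let $S$ be cyclic with $G[S]$ connected, and let $v\in S$. Then some $X\in\mathcal X(v)$ satisfies $X\subseteq S$ and $w(X)\ge g$.*

*Proof.* Let $C$ be a cycle of $G[S]$. Consider the walk that starts at $v$, follows a path of $G[S]$ until it first meets $C$, and then goes around $C$ indefinitely. A subwalk that repeats a vertex contains all of $C$, so it has length at least $g$. A subwalk of length below $g/2$ is therefore a path. It is the fixed shortest path between its ends, since otherwise the two paths would contain a cycle of length below $g$.

Let the longest initial subwalk of length below $g/2$ end at $a$, and let $b$ be the next vertex. Continuing from $b$, let the longest subwalk of length below $g/2$ end at $c$, and let $d$ be the next vertex. The subwalk from $v$ to $d$ has length at least $g$, and its vertex set is $X=P(v,a)\cup P(b,c)\cup\{d\}\subseteq S$. This subwalk is a path or contains $C$. In both cases $w(X)\ge g$. ∎

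> **Algorithm 1: Cyclic-Edge-Cut$(G)$**
>
> 1. Record $V(C_0)$ as a candidate, and fix a vertex $z$.
> 2. For every $v\in V$ and all disjoint $X\in\mathcal X(v)$ and $Y\in\mathcal X(z)$, record a set $U$ minimizing $|\delta(U)|$ subject to $X\subseteq U\subseteq V\setminus Y$.
> 3. Among the candidates $U$ for which $U$ and $V\setminus U$ are cyclic, return one minimizing $|\delta(U)|$. If there is none, report that there is no solution.

*Proof of Theorem 1.1.* The cycle $C_0$ and the sets $\mathcal X(v)$ are found by shortest path computations. Each of the $O(nm^4)$ candidates in Step 2 is found by contracting $X$ and $Y$ and computing a maximum flow. The algorithm returns only feasible sets, so it remains to show that some candidate is optimal whenever a solution exists.

Let $S$ be optimal, $T:=V\setminus S$, and $\lambda:=|\delta(S)|$. By symmetry, assume that $z\in T$. The graph $G[S]$ is connected: otherwise, as $G$ is connected, a cyclic component of $G[S]$ would give a smaller cut. The same holds for $G[T]$.

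**Case 1:** Suppose that $\lambda\ge g$, and let $U=V(C_0)$. Lemma 2.1 gives $|\delta(U)|\le g\le\lambda$. Both $S$ and $T$ have weight at least $g$, so $w(V\setminus U)\ge g\ge|\delta(U)|$. By Lemma 2.1, $V\setminus U$ is cyclic. Thus $U$ is optimal.

**Case 2:** Suppose that $\lambda<g$, and pick $v\in S$. Lemma 2.2 gives $X\in\mathcal X(v)$ inside $S$ and $Y\in\mathcal X(z)$ inside $T$, both of weight at least $g$. Their candidate $U$ satisfies

$$|\delta(U)|\le\lambda<g\le\min\{w(U),\,w(V\setminus U)\}.$$

By Lemma 2.1, both sides are cyclic. Thus $U$ is optimal. ∎

## 3 Minimum Cyclic Vertex Cuts

In this section we prove Theorem 1.2. For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and let $N[A]:=A\cup N(A)$. Call $A$ a *solution* if $A$ and $V\setminus N[A]$ are cyclic. In that case $N(A)$ is a cyclic vertex cut. Conversely, if $Z$ is a cyclic vertex cut, then a cyclic component $A$ of $G-Z$ is a solution with $N(A)\subseteq Z$.

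> **Minimum Cyclic Vertex Cut**
>
> Given: A simple graph $G=(V,E)$.
>
> Goal: A solution $A$ minimizing $|N(A)|$.

### 3.1 Separation Costs

To break ties, we minimize the cost $c(A):=(n+1)|N(A)|+|A|$. A solution of minimum cost also minimizes $|N(A)|$. The function $c$ is submodular, because $c(A)=(n+1)|N[A]|-n|A|$ and $|N[A]|$ is a coverage function. Define

$$f(X,Y):=\min\{\,c(A)\ :\ X\subseteq A,\ N[A]\cap Y=\emptyset\,\},$$

with $f(X,Y)=\infty$ if there is no such $A$. The function $f$ is nondecreasing in both arguments. When a path appears in a union of vertex sets, it stands for its vertex set.

**Lemma 3.1.** *For all $X,Y,P,P'\subseteq V$,*

$$f(X\cup P\cup P',Y)+f(X,Y)\le f(X\cup P,Y)+f(X\cup P',Y),\tag{1}$$

$$f(X,Y\cup P\cup P')+f(X,Y)\le f(X,Y\cup P)+f(X,Y\cup P').\tag{2}$$

*If $f(X,Y)$ is finite, then it is attained by a unique set $A(X,Y)$, which can be found in polynomial time.*

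*Proof.* We may assume that the right-hand sides are finite. Let $A$ and $A'$ attain the two terms on the right. For (1), the set $A\cup A'$ is feasible for the first term on the left and $A\cap A'$ is feasible for the second. For (2), these roles are exchanged. Both inequalities now follow from the submodularity of $c$.

If $A$ and $A'$ both attain $f(X,Y)$, then $A\cap A'$ and $A\cup A'$ are feasible, so submodularity shows that $A\cap A'$ attains it too. The cost of a set determines its size, and hence $A=A\cap A'=A'$. Finding this set amounts to minimizing a submodular function over the sets between $X$ and $V\setminus N[Y]$. In fact it is a minimum vertex cut computation. ∎

For the analysis, assume that a solution exists. Fix a solution $S$ of minimum cost $\tau$, and let $T:=V\setminus N[S]$. The definitions give two facts:

$$f(X,Y)\le\tau\quad\text{if } X\subseteq S \text{ and } Y\subseteq T,\tag{3}$$

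$$f(X,Y)\ge\tau\quad\text{if } X \text{ and } Y \text{ are both cyclic}.\tag{4}$$

### 3.2 Making Many Cycles Expensive at Once

The following procedure takes a vertex set $Y$, a family $\mathcal U$ of vertex sets, and a threshold $\theta$. For $U\in\mathcal U$, call a path $R$ *$U$-cheap* if $f(U,Y\cup R)<\theta$.

> **Algorithm 2: Extend$(Y,\mathcal U,\theta)$**
>
> 1. For each $U\in\mathcal U$, list the $U$-cheap paths. Abort as soon as more than $n^2$ are found for one $U$.
> 2. Return all sets $Y\cup\{v\}$ and $Y\cup R\cup\{v\}$, where $v\in V$ and $R$ is a listed path.

Subpaths of $U$-cheap paths are $U$-cheap, so Step 1 can start from single vertices and add one edge at a time. The running time and the output size are polynomial in $n$ and $|\mathcal U|$.

**Lemma 3.2.** *Let $Y\subseteq T$ and $\gamma>0$. Suppose that every $U\in\mathcal U$ is cyclic and satisfies $f(U,Y)\ge\tau-\gamma$. Then $\mathrm{Extend}(Y,\mathcal U,\tau-\gamma/2)$ does not abort, and it returns a set $Y'$ such that $Y\subseteq Y'\subseteq T$ and*

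$$f(U,Y')\ge\tau-\gamma/2\quad\text{for every } U\in\mathcal U.$$

*Proof.* Suppose that distinct $U$-cheap paths $R$ and $R'$ have the same ends. By (2),

$$f(U,Y\cup R\cup R')<2(\tau-\gamma/2)-(\tau-\gamma)=\tau.$$

Both arguments on the left are cyclic, which contradicts (4). Hence there are at most $n^2$ $U$-cheap paths, and the procedure does not abort.

Let $v_1,\dots,v_\ell$ be the vertices of a cycle of $G[T]$, in order. By (4), the path $v_1\cdots v_\ell$ is not $U$-cheap for any $U\in\mathcal U$. Let $j\ge1$ be the least index such that $v_1\cdots v_j$ is not $U$-cheap for any $U\in\mathcal U$. Then $Y':=Y\cup\{v_1,\dots,v_j\}$ has the required properties. Either $j=1$, or $v_1\cdots v_{j-1}$ is a listed path. In both cases $Y'$ is returned. ∎

### 3.3 The Algorithm

We describe Algorithm 3 in terms of guesses, which are resolved by exhaustive search.

> **Algorithm 3: Cyclic-Vertex-Cut$(G)$**
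>
> Guess $\tau\in\{1,\dots,n(n+2)\}$. Set $X\gets\emptyset$ and $Y\gets\emptyset$, and let $\mathcal P$ be the set of paths with at most one edge.
>
> Repeat the following for at most $\lceil\log_2 n\rceil+\lceil\log_{4/3}\tau\rceil+2$ rounds:
>
> 1. Set $\gamma\gets\tau-f(X,Y)$. If $\gamma<0$, abort. If $\gamma=0$, return $A(X,Y)$.
> 2. Set $\mathcal U\gets\{X\cup P\cup P' : P,P'\in\mathcal P \text{ are distinct and have the same ends}\}$.
> 3. Guess a set returned by $\mathrm{Extend}(Y,\mathcal U,\tau-\gamma/2)$, and replace $Y$ with it.
> 4. Call $P\in\mathcal P$ *heavy* if $f(X\cup P,Y)\ge\tau-3\gamma/4$, and *light* otherwise. Guess one of two moves:
>    - **Absorb.** Guess a heavy path $P$ and set $X\gets X\cup P$.
>    - **Double.** Abort if two light paths have the same ends. Otherwise replace $\mathcal P$ with the set of all paths that are concatenations of two light paths.

**Lemma 3.3.** *Some sequence of guesses makes Algorithm 3 return $S$.*

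*Proof.* Guess $\tau=c(S)$, and fix a cycle $C$ of $G[S]$. We maintain the following invariant, which holds initially:

> $X\subseteq S$ and $Y\subseteq T$. After $i$ doubling moves, $\mathcal P$ contains every subpath of $C$ with at most $2^i$ edges.

By (3), $\gamma$ is a nonnegative integer. If $\gamma=0$, then $S$ attains $f(X,Y)$, so the algorithm returns $S$ by Lemma 3.1.

Suppose that $\gamma>0$. Every $U\in\mathcal U$ is cyclic and contains $X$, so $f(U,Y)\ge\tau-\gamma$. In Step 3 we guess the set $Y'$ provided by Lemma 3.2.

**Claim 3.4.** *After this guess, no two light paths have the same ends.*

*Proof.* Suppose that $P$ and $P'$ are two such paths. We have $f(X,Y')\ge f(X,Y)=\tau-\gamma$, so (1) gives

$$f(X\cup P\cup P',Y')<2(\tau-3\gamma/4)-(\tau-\gamma)=\tau-\gamma/2.$$

Since $X\cup P\cup P'\in\mathcal U$, this contradicts the choice of $Y'$. ∎

If some subpath of $C$ in $\mathcal P$ is heavy, we absorb it. This preserves the invariant, and the next value of $\gamma$ is at most three quarters of the current one.

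Otherwise we double. By Claim 3.4, the move does not abort. A subpath of $C$ with at most $2^{i+1}$ edges is the concatenation of two subpaths with at most $2^i$ edges each. Both are in $\mathcal P$ and are light, so the invariant is again preserved.

The gap $\gamma$ starts at $\tau$ and never increases, because $X$ and $Y$ only grow. Hence we absorb at most $\lceil\log_{4/3}\tau\rceil+1$ times. Once $2^i\ge n$, the list contains an edge of $C$ and the complementary subpath of $C$. These have the same ends, so one of them is heavy by Claim 3.4. Hence we double at most $\lceil\log_2 n\rceil$ times. It follows that $\gamma$ reaches zero within the permitted number of rounds. ∎

*Proof of Theorem 1.2.* After a doubling move, each path of $\mathcal P$ is determined by its two ends and the vertex at which it was concatenated. So $|\mathcal P|\le n^3$ and $|\mathcal U|\le n^6$ under every sequence of guesses. Each round therefore takes polynomial time and has polynomially many outcomes. There are $O(\log n)$ rounds, so all sequences of guesses can be tried in time $n^{O(\log n)}$.

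We discard the returned sets that are not solutions and output $N(A)$ for a cheapest remaining set $A$. By Lemma 3.3, this is a minimum cyclic vertex cut whenever one exists. ∎

## 4 Hardness of Minimum Cyclic Vertex Cuts

In this section we prove Theorem 1.3. Given $J$, $N$, and $r$, set

$$d:=r^3,\qquad q:=\max\{r,\lceil N^{1/r^4}\rceil\},\qquad p:=q^r.$$

Then $p^d\ge N$ and $p^{O(d)}=r^{O(r^4)}N^{O(1)}$. All constants hidden in $O(\cdot)$ are absolute.

### 4.1 The Gadget

A *layered graph* is a multigraph whose vertices are arranged in a sequence of layers and whose edges join consecutive layers. The edges between two consecutive layers form a *step*. Every edge has a *symbol*, and we require that within a step the edges with any one symbol form a matching.

A step *reads variable* $j\in[r]$ if its symbols are the pairs $(j,v)$ with $v\in[p]$. We call these symbols *labels*. A *pass* consists of $2r$ consecutive steps that read the variables $1,2,\dots,r,r,\dots,2,1$. The mirror image of a pass is again a pass. When we count the labels of a subgraph, we count distinct labels.

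The next lemma is proved in the appendix.

**Lemma 4.1.** *In time $p^{O(r^3)}$ one can construct a layered graph $H$ with layers $V_{-1},V_0,\dots,V_{4r}$, in which step $k$ joins $V_{k-1}$ to $V_k$, with the following properties.*

1. *The symbols of step $0$ are $4p$ colors, which do not count as labels. Steps $1,\dots,4r$ form two passes.*
2. *The size $W:=|V_{-1}|$ is $p^{O(r)}$ and is divisible by $8p$. Every layer has at most $p^{O(1)}W$ vertices.*
3. *Every vertex of $V_{k-1}$ has an edge into $V_k$ with each symbol of step $k$.*
4. *Every cycle has more than $r$ labels.*

Call the vertices of $V_{-1}$ *names*. For a color $c$, let $\varphi_c:V_{-1}\to V_0$ be the injection given by the edges of color $c$.

We transfer property 4 to other graphs by projecting them. A *projection* of a multigraph $F$ into $H$ maps vertices to vertices and edges to edges, preserves incidence and labels, and maps distinct edges at a common vertex to distinct edges.

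**Observation 4.2.** *If $F$ has a projection into $H$, then every cycle of $F$ has more than $r$ labels.*

Indeed, the image of a cycle is a closed walk in which consecutive edges are distinct, and such a walk contains a cycle of $H$.

Let $H^-:=H-V_{-1}$. An *idle pass* has a copy of $V_0$ in every layer. In each of its steps, every vertex is joined to its next copy by $p$ parallel edges, one for each label of the step. We define two layered graphs, each with five passes:

- *Track 1* consists of $H^-$, then the mirror image of $H^-$, then an idle pass. Consecutive parts share a layer.
- *Track 2* is the mirror image of track 1. It consists of an idle pass, then $H^-$, then the mirror image of $H^-$.

The gadget $\Gamma$ runs both tracks simultaneously. Each layer of $\Gamma$ is the Cartesian product of the corresponding layers of the tracks. There is an edge with label $s$ between $(u_1,u_2)$ and $(u_1',u_2')$ exactly when track $i$ has an edge $u_iu_i'$ with label $s$ for $i=1,2$.

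Thus $\Gamma$ is a layered graph with five passes and $p^{O(1)}W^2$ vertices and edges. Its first and last layers are copies of $V_0\times V_0$. We call their vertices *left ports* and *right ports*.

**Lemma 4.3.**

1. *For every $\alpha:[r]\to[p]$ and $\omega\in V_0\times V_0$, there is a path from the left port $\omega$ to the right port $\omega$ that crosses each step once and has exactly the labels $(j,\alpha(j))$, $j\in[r]$.*
2. *Every cycle within two consecutive passes of $\Gamma$ has more than $r$ labels.*

*Proof.* For part 1, consider each track separately. We cross $H^-$ along the prescribed labels, which is possible by property 3 of Lemma 4.1. We then retrace this path in the mirror image. The idle pass leaves the position unchanged.

For part 2, track 1 is a copy of $H^-$ or of its mirror image on passes 1–2 and on passes 3–4. The same is true of track 2 on passes 2–3 and on passes 4–5. In each case the corresponding coordinate is a projection into $H$, because distinct edges at a vertex differ in their step or their label. Observation 4.2 applies. ∎

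### 4.2 Nesting the Gadget

We construct loopless multigraphs $G_0,\dots,G_{2d}$ of maximum degree at most $2p$. A *label of level $i$* is a triple $(i,j,v)$ with $j\in[r]$ and $v\in[p]$. It stands for giving the value $v$ to the *variable* $(i,j)$. Every edge of $G_i$ carries a set of labels, with at most one from each of the levels $1,\dots,i$.

The graph $G_0$ is a triangle with empty label sets. Let $\mu:=W/(8p)$. We obtain $G_i$ from $G_{i-1}$ in three stages.

**Bundles.** Greedily give $G_{i-1}$ a proper edge coloring with $4p$ colors. Group its edges by color and label set, and split each group into as few *bundles* of at most $\mu^2$ edges as possible. Every bundle is a matching.

**Names.** We choose a map $a:V(G_{i-1})\to V_{-1}$ such that no two edges of a bundle receive the same unordered pair of names. We name the vertices one at a time, using each name at most $\mu$ times among the ends of any one bundle.

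When naming $y$, consider an edge $yz$ and its bundle. We exclude the names already used $\mu$ times in this bundle, of which there are at most $2\mu$. If $z$ is named, we also exclude the names already paired with $a(z)$ in this bundle, of which there are at most $\mu$. In total at most $2p\cdot3\mu<W$ names are excluded, so a name is available for $y$.

**Replacement.** Keep the vertices of $G_{i-1}$ and replace each bundle with a new copy of $\Gamma$. Suppose that the bundle has color $c$ and label set $L$. For each of its edges $e=yz$, with the ends in an arbitrary order, let

$$\omega_e:=\bigl(\varphi_c(a(y)),\,\varphi_c(a(z))\bigr).$$

Add two *connector* edges, one from $y$ to the left port $\omega_e$ and one from $z$ to the right port $\omega_e$. The connectors carry the label set $L$. An edge of the copy with label $(j,v)$ carries $L\cup\{(i,j,v)\}$.

The pairs $\omega_e$ are distinct within a bundle, so every port has at most one connector. The maximum degree remains at most $2p$.

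Let $s_i$ be the number of vertices and edges of $G_i$. There are at most $s_{i-1}/\mu^2+4p(rp+1)^{i-1}$ bundles, and each contributes $p^{O(1)}W^2=p^{O(1)}\mu^2$ vertices and edges. Hence $s_i\le p^{O(1)}s_{i-1}+p^{O(d)}$ for $i\le2d$. It follows that $G_{2d}$ has size $p^{O(d)}$ and can be constructed in time $p^{O(d)}$.

For $\alpha:[r]\to[p]$, the *$\alpha$-route* of an edge $e$ of $G_{i-1}$ consists of its two connectors and the path of Lemma 4.3(1) between the ports $\omega_e$. By the matching property, the $\alpha$-routes of distinct edges are internally disjoint. Replacing every edge of a cycle $C'$ of $G_{i-1}$ with its $\alpha$-route therefore gives a cycle of $G_i$, which we call the *$\alpha$-lift* of $C'$.

**Lemma 4.4.** *Every cycle $C$ of $G_i$ with at most $r$ labels of level $i$ is the $\alpha$-lift of a cycle of $G_{i-1}$ for some $\alpha$.*

*Proof.* In this proof we ignore the labels of lower levels. Let $F$ be the subgraph formed by the vertices of $G_{i-1}$, the new connectors, and the first and fifth passes of all new copies of $\Gamma$.

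**Claim 4.5.** *$F$ has a projection into $H$.*

*Proof.* Map each vertex $y$ of $G_{i-1}$ to $a(y)$. Map first passes by their first coordinate and fifth passes by their second coordinate. In both cases the image lies in the first pass of $H$.

By the choice of $\omega_e$, a connector at $y$ for an edge of color $c$ can be mapped to the edge of color $c$ between $a(y)$ and $\varphi_c(a(y))$. Distinct connectors at $y$ have distinct images because the edge coloring is proper. At any other vertex of $F$, the images of distinct edges differ in their step or their label. ∎

Suppose that every pass of every new copy has a step containing no edge of $C$. Delete one such step from each pass. Every remaining component lies in $F$ or within two consecutive passes of one copy. One of these components contains $C$. This is impossible in $F$ by Claim 4.5 and Observation 4.2, and within two consecutive passes by Lemma 4.3(2).

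So $C$ has an edge in every step of some pass, and it has a label for each of the $r$ variables. It therefore has exactly one label $(i,j,\alpha(j))$ for each $j$.

Inside a copy of $\Gamma$, the edges with these labels form disjoint paths, each crossing any step at most once. A maximal piece of $C$ inside the copy must end at two ports that have connectors. It thus runs from a left port $\omega_e$ to a right port, which is again $\omega_e$ by Lemma 4.3(1). Hence $C$ is a union of $\alpha$-routes, and the corresponding edges form a cycle of $G_{i-1}$. ∎

Give each label of level $i$ the weight $(r+1)^{i-1}$. The *weight* of a cycle is the total weight of its distinct labels. We identify an assignment to the variables of levels $1,\dots,i$ with its set of labels, which has weight $(r+1)^i-1$.

**Lemma 4.6.** *Let $0\le i\le 2d$.*

1. *Every assignment to the variables of levels $1,\dots,i$ is the label set of a cycle of $G_i$.*
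2. *If a cycle of $G_i$ has weight below $(r+1)^i$, then its label set is such an assignment. Moreover, for all $j_1,\dots,j_i\in[r]$, one of its edges carries labels for all of the variables $(1,j_1),\dots,(i,j_i)$.*

*Proof.* Both parts are trivial for $i=0$. Part 1 follows by taking lifts repeatedly.

For part 2, a cycle of weight below $(r+1)^i$ has at most $r$ labels of level $i$. By Lemma 4.4, it is the $\alpha$-lift of a cycle $C'$ of $G_{i-1}$. Its labels are those of $C'$ together with one label for each variable of level $i$. So $C'$ has weight below $(r+1)^i-r(r+1)^{i-1}=(r+1)^{i-1}$, and the induction hypothesis applies to $C'$. Finally, for every edge $e$ of $C'$ and every $j\in[r]$, the $\alpha$-route of $e$ has an edge carrying $(i,j,\alpha(j))$ and all labels of $e$. ∎

### 4.3 The Reduction

*Proof of Theorem 1.3.* Identify $V(J)$ with a subset of $[p]^d$. An assignment $\alpha:[2d]\times[r]\to[p]$ defines, for each $j\in[r]$, the strings

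$$u_j:=(\alpha(1,j),\dots,\alpha(d,j)),\qquad u_j':=(\alpha(d+1,j),\dots,\alpha(2d,j)).$$

We impose one constraint for each pair $(j,j')\in[r]^2$. If $j=j'$, it requires $u_j=u_j'$. If $j\ne j'$, it requires $u_j$ and $u'_{j'}$ to be adjacent vertices of $J$. The constraints are satisfiable exactly when $J$ has a clique on $r$ vertices, and each constraint involves exactly one variable of each level.

Obtain $G^*$ from $G_{2d}$ by deleting every edge whose labels assign all variables of some constraint and violate that constraint. Let $\beta:=(r+1)^{2d}$.

**Claim 4.7.** *$J$ has a clique on $r$ vertices if and only if $G^*$ has a cycle of weight below $\beta$.*

*Proof.* By Lemma 4.6(1), a satisfying assignment gives a cycle of weight $\beta-1$, and none of its edges is deleted. Conversely, by Lemma 4.6(2), a cycle of weight below $\beta$ defines an assignment, and the variables of each constraint appear together on one of its edges. That edge was not deleted, so the constraint holds. ∎

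Let $M:=|V(G^*)|+|E(G^*)|$ and $t:=\beta M$. We build a simple graph $G$ in three steps:

1. Subdivide every edge of $G^*$ once.
2. For each label, of weight $h$ say, add $hM$ *label vertices*. Join each of them to the subdivision vertex of every edge carrying that label.
3. Add a clique $Q$ on $t$ vertices, and join it completely to the label vertices.

The construction takes time $p^{O(d)}=r^{O(r^4)}N^{O(1)}$.

Suppose that $G^*$ has a cycle of weight at most $\beta-1$, and let $A$ be the vertex set of its subdivision. Then $N(A)$ consists of at most $(\beta-1)M$ label vertices and fewer than $M$ other vertices. It separates $A$ from $Q$, so $c\kappa(G)<t$.

Conversely, let $Z$ be a cyclic vertex cut with $|Z|<t$. The set $Q\setminus Z$ is nonempty, and it lies in one component of $G-Z$ together with all label vertices outside $Z$. Some other component contains a cycle, which must be the subdivision of a cycle $C$ of $G^*$. Every label vertex for a label of $C$ has neighbors in both components, so it belongs to $Z$. Hence $C$ has weight at most $|Z|/M<\beta$. Claim 4.7 completes the proof. ∎

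## 5 Conclusion and Open Problems

We showed that cyclic edge-connectivity is computable in polynomial time in all graphs. Cyclic vertex-connectivity is computable in quasi-polynomial time, but not in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$. Three questions remain.

1. Can $c\lambda$ be computed in nearly quadratic time in all graphs, as it can in cubic graphs?
2. What is the complexity of finding a cyclic edge cut of minimum cost when edges have arbitrary costs? Lemma 2.1 relies on unit costs.
3. Does $c\kappa$ admit a polynomial-time approximation scheme, as the problems in [5, 6] do?

## A Appendix

### A.1 Proof of Lemma 4.1

We use the deletion method, made deterministic by a pessimistic estimator.

*Proof.* Let $B:=(rp)^r$, $D:=4p^{4r+1}$, and $W:=2(4r+2)BD$. Then $W=p^{O(r)}$, and $W$ is divisible by $8p$. Let $t_0:=4p$, and let $t_k:=r$ for $1\le k\le4r$. Take disjoint sets $U_{-1},\dots,U_{4r}$ with

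$$|U_{-1}|=2W,\qquad |U_k|=32\,q\,t_k^2\,|U_{k-1}|.$$

Since $q\ge r\ge2$, we have $(32qr^2)^{4r}\le q^{32r}=p^{32}$. So every $U_k$ has at most $p^{O(1)}W$ elements.

A *potential edge* of step $k$ is a triple $(u,u',s)$, where $u\in U_{k-1}$, $u'\in U_k$, and $s$ is a symbol of step $k$. Give it the value $2/|U_k|$. Let $\ell:=Kr^2$ for a sufficiently large absolute integer constant $K$.

An *obstruction* is a cycle of at most $\ell$ potential edges, or a path of exactly $\ell$ potential edges, that has at most $r$ labels. Its value is the product of the values of its edges. Let $\Phi$ be the total value of all obstructions.

**Claim A.1.** *$\Phi\le(4r+2)B$.*

*Proof.* There are at most $B$ sets of $r$ labels. Fix one, and consider the obstructions whose labels lie in it. At most $t_k$ symbols are available in step $k$.

For each traversal of an edge, we sum its value over its symbol and the vertex that it enters. A forward traversal of step $k$ contributes a factor of at most $2t_k$. A backward traversal contributes at most $2t_k|U_{k-1}|/|U_k|=1/(16qt_k)$. One traversal of each kind in the same step thus contributes at most $1/(8q)$.

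A cycle has an even number $2h$ of edges, crosses each step equally often in both directions, and enters each of its vertices once. There are $4r+2$ choices for its starting layer and at most $4^h$ sequences of directions. The cycles therefore contribute at most

$$(4r+2)\sum_{h\ge1}\Bigl(\frac{4}{8q}\Bigr)^h\le4r+1.$$

A path with $\ell$ edges has $p^{O(r)}$ possible starting vertices and at most $2^\ell$ sequences of directions. All but at most $4r+1$ of its traversals can be paired as above, and each unpaired traversal contributes at most $8p$. The paths therefore contribute at most

$$p^{O(r)}\,2^\ell\,(8q)^{-(\ell-4r-1)/2}\le q^{O(r^2)-\ell/2}\le1.\qquad∎$$

We now choose the actual edges. Process each pair $(u,s)$, where $u\in U_{k-1}$ and $s$ is a symbol of step $k$. At least half of the vertices of $U_k$ have no chosen edge with symbol $s$ in step $k$. We choose one such vertex $u'$, set the value of $(u,u',s)$ to one, and set the values of all other potential edges $(u,\cdot,s)$ to zero.

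Averaged over the available choices of $u'$, the new value of each affected edge is at most $2/|U_k|$, which was its old value. An obstruction containing two affected edges gets value zero. Hence some choice of $u'$ does not increase $\Phi$, and we make such a choice. There are $p^{O(r\ell)}=p^{O(r^3)}$ obstructions, so all choices can be made within the stated time.

At the end, the chosen edges form a layered graph with properties 1 and 3, and $\Phi$ counts its obstructions. Mark one vertex of each obstruction. By Claim A.1, at most $(4r+2)B$ vertices are marked.

By the matching property, any vertex can be reached along forward edges from at most $4p\cdot p^{4r}=D$ vertices of $U_{-1}$. So at most $W/2$ vertices of $U_{-1}$ can reach a marked vertex in this way. Let $V_{-1}$ consist of $W$ of the remaining vertices of $U_{-1}$. Let $H$ be the subgraph induced by all vertices reachable from $V_{-1}$ along forward edges.

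Properties 1–3 hold for $H$. Since $H$ has no marked vertex, it contains no obstruction. A cycle with at most $r$ labels either is an obstruction or contains a path that is one. This proves property 4. ∎
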